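\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)},ref=\alph*,itemsep=2pt}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hT}{\widehat T}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hw}{\widehat\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
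\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\RA}{\mathcal R_{\mathcal A}}
\newcommand{\UA}{\mathcal U_{\mathcal A}}
\newcommand{\GA}{\mathcal G_{\mathcal A}}
\newcommand{\GP}{\mathcal G^+_{\mathcal A}}
\newcommand{\WA}{W_{\mathcal A}}
\newcommand{\Lres}{\Lambda_{\mathrm{res}}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\mathbf m}
\newcommand{\zz}{\mathfrak z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\ri}{ri}

\title[Busemann functions from sparse targets]{A short proof of the existence of generalized Busemann functions and Gibbs measures for random walks in random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Busemann function, cocycle, directed polymer, first-passage percolation, geodesic, Gibbs measure, last-passage percolation}
\subjclass[2020]{60K35, 60K37}

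\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Groathouse, Janjigian, and Rassoul-Agha on the existence of generalized Busemann functions and directed Gibbs measures for lattice random walks in stationary random potentials, in every dimension and at both positive and zero temperature. The Busemann functions are weak limits of increments of a discounted free energy to a sparse, independent set of targets. The proof uses fewer hypotheses than the original one and yields Gibbs measures that are covariant functions of the environment.
\end{abstract}

\maketitle

\section{Introduction}

A random walk in a random potential is a lattice walk whose paths are reweighted by the energy they collect from a stationary random medium. Directed and undirected polymers are models of this kind, and first- and last-passage percolation are their zero-temperature counterparts. Groathouse, Janjigian, and Rassoul-Agha \cite{GJR} proved that these models have infinite-length versions, namely Gibbs measures or geodesic rays, directed into prescribed facets of the limit shape. The purpose of this paper is to give a short proof of their theorem.

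We first describe the results informally, at inverse temperature one. Let $P_x$ be the law of a random walk on $\Z^d$ started at $x$, whose step distribution $p$ has finite support $\cR$. A step $z$ out of site $x$ costs a random amount $V(x,z)$, and $V(X_{0:n})$ is the cost of the first $n$ steps. With $\tau_y$ the hitting time of $y$, the partition function and the limiting free energy are
\[
Z_{x,y}=E_x\bigl[e^{-V(X_{0:\tau_y})};\,\tau_y<\infty\bigr]
\qquad\text{and}\qquad
\Lambda(\xi)=\lim_{n\to\infty}n^{-1}\log Z_{0,n\xi}.
\]
A \emph{generalized Busemann function} is a stationary, integrable field $B(x,y)$ that is additive along paths and has the \emph{recovery} property
\begin{equation}\label{eq:introrec}
\sum_{z\in\cR}p(z)e^{-V(x,z)-B(x,x+z)}=1 .
\end{equation}
The summands are the transition probabilities of a Markov chain, and additivity makes the law of this chain a Gibbs measure. The two existence results of \cite{GJR}, restated below as Theorems \ref{thm:coc} and \ref{thm:main}, are roughly the following.

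\begin{itheorem}
Every supergradient $m$ of $\Lambda$ at an interior direction is the mean vector of a generalized Busemann function, defined on an extension of the probability space.
\end{itheorem}

\begin{itheorem}
If $m$ is an extreme supergradient, then out of every site there is a Gibbs measure on semi-infinite paths whose limiting directions $\zeta$ satisfy $\Lambda(\zeta)=m\cdot\zeta$. The limiting velocities satisfy the same equation for the restricted-length free energy.
\end{itheorem}

\subsection{Methods and related work}

Busemann functions entered first-passage percolation through Newman's work \cite{New}, which assumes curvature of the limit shape. Building on Hoffman \cite{Hof}, Damron and Hanson \cite{DH} avoided this assumption by taking weak limits of increments of passage times to a distant hyperplane, averaged over its position. Janjigian and Rassoul-Agha \cite{JR} developed a version for planar directed polymers. The proof in \cite{GJR} combines these two constructions, and recent work such as \cite{JRS} continues to rely on it for existence.

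Free energies to a hyperplane are not stationary, and much of the labor in \cite{GJR} comes from this. The hyperplane and an external field are chosen case by case. The mean of the increments is found from the asymptotics of expected point-to-level free energies, which in one case requires lattice animal estimates. With loops, a second regularization is needed at positive temperature, and directions where $\Lambda$ vanishes are excluded.

We use an approximation that is stationary from the start. Declare each site to be a \emph{target} with probability $\e$, independently of everything else. Let $S$ be the set of targets, and put
\begin{equation}\label{eq:introPhi}
\Phi(x)=\log E_x\Bigl[\sum_{n\ge0}e^{-V(X_{0:n})-m\cdot(X_n-x)-\e n}\,\one\{X_n\in S\}\Bigr].
\end{equation}
The construction rests on three observations. First, $\Phi$ is finite because $\Lambda(\zeta)\le m\cdot\zeta$. Second, $\Phi$ is stationary, so $B_\e(x,y)=\Phi(x)-\Phi(y)+m\cdot(y-x)$ has mean exactly $m\cdot(y-x)$; this needs no moment bound on $\Phi$. Third, $B_\e$ satisfies \eqref{eq:introrec} up to a factor $e^{\e}$ at every site that is not a target. We then let $\e\to0$. The same formula serves for all step sets, all faces, and all temperatures.

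The later steps also become shorter. At zero temperature, the penalty $\e n$ prevents optimal steps from forming loops away from the targets. This replaces the tie-breaking by spanning forests in \cite{GJR}. The statement about velocities comes from the same Borel--Cantelli argument as the one about directions, so no large deviation principle is needed. We use only one-sided shape theorems, and we prove them. The outside inputs are textbook facts, chiefly Birkhoff's ergodic theorem and Prokhorov's theorem.

Several ingredients are borrowed. Discounted sums like \eqref{eq:introPhi}, with every site a target, are a known tool for variational formulas; see Rassoul-Agha, Sepp\"al\"ainen, and Yilmaz \cite{RSY17}, who also show that the resulting logarithmic gradients are centered. Those sums give an inequality in place of \eqref{eq:introrec}. Cardaliaguet and Souganidis \cite{CS} obtain correctors for Hamilton--Jacobi equations as weak limits of a different stationary discounted problem, under uniform Lipschitz bounds. Low-intensity limits of distances to a random set underlie the ideal Poisson--Voronoi tessellations of \cite{DCELU}. To our knowledge, thinning the source in \eqref{eq:introPhi} in order to obtain recovery is new.

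Keeping the optimal steps in the weak limit, and deducing directedness from shape theorems, are ideas from \cite{DH}. The argument that no mean is lost in the limit is from \cite{JR,GJR}, and the use of extreme points is as in \cite{CS,GJR}. The consistency computations, the transience criterion at positive temperature, and the Borel--Cantelli argument for directions follow \cite{GJR}. Our shape bounds use the approximation by rational rays of \cite{RS,JNR}.

\subsection*{Outline of paper}
Section \ref{sec:setting} defines the model and states the shape bounds. Section \ref{sec:main} states the main theorem and compares it with that of \cite{GJR}. The Busemann functions are built in Section \ref{sec:coc}, their path measures are studied in Section \ref{sec:paths}, and Section \ref{sec:proof} completes the proof. Appendix \ref{app:shape} proves the shape bounds.

\subsection*{Notation}
We write $|\cdot|$ for the $\ell^1$ norm, $a^\pm=\max(\pm a,0)$, $x_{j:k}=(x_j,\dots,x_k)$, and $\ri$ for the relative interior. By $s_j\sim t_j$ we mean $s_j/t_j\to1$. If $\beta=\infty$, then $\beta^{-1}=0$.

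\section{Setting}\label{sec:setting}

\subsection{The admissible paths}
Fix a finite set $\cR\subset\Z^d$ with at least two points and a strictly positive probability vector $p$ on $\cR$. The \emph{reference walk} $X$ has i.i.d.\ steps with law $p$. Its law started from $x$ is $P_x$, with expectation $E_x$, and $\tau_y=\inf\{n\ge0:X_n=y\}$.

All paths have steps in $\cR$. A \emph{loop} is a path with at least one step that ends where it starts. Let $\Pi_{x,y,n}$ be the set of $n$-step paths from $x$ to $y$. Let $\Pi_{x,y}$ be the set of paths from $x$ to $y$, of any length, that do not visit $y$ before their end.

Let $\cA\ne\{0\}$ be a face of the convex cone generated by $\cR$, possibly the whole cone. It is generated by $\RA=\cR\cap\cA$. We write $\UA$, $\GP$, $\GA$, and $\WA$ for the convex hull of $\RA$ and for the semigroup (with $0$), the group, and the linear space that it generates. The set of sums of $n$ elements of $\RA$ is $D_n$; its cardinality grows at most polynomially in $n$.

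We use two elementary facts \cite[Sections 6 and 18]{Roc}. First, if $y-x\in\cA$, then every path from $x$ to $y$ has all its steps in $\RA$. In particular, this holds for loops. Second, $\ri\cA$ and $\ri\UA$ consist of the linear, respectively convex, combinations of the elements of $\RA$ in which every coefficient is strictly positive.

\subsection{Random walks in random potentials}
Let $\Omega$ be a Polish space on which $\Z^d$ acts by continuous maps $T_x$. Let $\bP$ be an invariant Borel probability measure, not necessarily ergodic. The \emph{potential} is a measurable function $V:\Omega\times\cR\to\R$. Given an inverse temperature $\beta\in(0,\infty]$, we abbreviate
\[
V(x,z)=V(T_x\w,z)\qquad\text{and}\qquad w(x,z)=V(x,z)-\beta^{-1}\log p(z).
\]
For a finite path $\gamma$, $V(\gamma)$ and $w(\gamma)$ are the sums of these quantities over its steps.

To treat all temperatures at once, define for a countable family of numbers
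\[
\bigoplus_i c_i=\beta^{-1}\log\sum_ie^{\beta c_i}\quad\text{if }\beta<\infty,
\qquad
\bigoplus_i c_i=\sup_ic_i\quad\text{if }\beta=\infty .
\]
The \emph{unrestricted-length} and \emph{restricted-length free energies} are
\[
F_{x,y}=\bigoplus_{\gamma\in\Pi_{x,y}}\{-w(\gamma)\}
\qquad\text{and}\qquad
F_{x,y,n}=\bigoplus_{\gamma\in\Pi_{x,y,n}}\{-w(\gamma)\}.
\]
They equal $-\infty$ when there is no such path, for example when $y\notin\Z^d$.

If $\beta<\infty$, the partition functions are $Z_{x,y}=e^{\beta F_{x,y}}$ and $Z_{x,y,n}=e^{\beta F_{x,y,n}}$, and the Green's function is $g(x,y)=\sum_{n\ge0}Z_{x,y,n}$. The point-to-point polymer measures on $\Pi_{x,y}$ and $\Pi_{x,y,n}$ are
\[
Q_{x,y}(\gamma)=\frac{e^{-\beta w(\gamma)}}{Z_{x,y}}
\qquad\text{and}\qquad
Q_{x,y,n}(\gamma)=\frac{e^{-\beta w(\gamma)}}{Z_{x,y,n}}.
\]
A path is a \emph{geodesic} if each of its finite segments minimizes $V$ among all paths with the same endpoints.

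\begin{condition}\label{cond}
The following hold on the face $\cA$.
\begin{enumerate}
\item\label{cond.int} $\bE[V^+(0,z)]<\infty$ for all $z\in\RA$.
\item\label{cond.L} If $z\in\RA$ and $T_z$ is not the identity map, then almost surely
\[
\lim_{\delta\searrow0}\,\varlimsup_{n\to\infty}\ \max_{x\in\GP,\,|x|\le n}\ \frac1n\sum_{0\le k\le\delta n}V^+(x+kz,z)=0 .
\]
\item\label{cond.loop} If the step $z$ occurs in some loop, then $V(0,z)\ge0$ almost surely.
\end{enumerate}
\end{condition}

Part \eqref{cond.L} is the class $\mathcal L$ condition of \cite{RSY13,JNR,GJR}. Part \eqref{cond.loop} and stationarity imply that, almost surely, $V(\gamma)\ge0$ for every loop $\gamma$.

\begin{lemma}\label{lem:super}
Under Condition \ref{cond}, almost surely, for all $x,y\in\Z^d$, $z\in\cR$, and $n\ge0$,
\[
F_{x,y,n}\le F_{x,y},\qquad F_{x,y}-w(y,z)\le F_{x,y+z},\qquad F_{x,y,n}-w(y,z)\le F_{x,y+z,n+1}.
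\]
\end{lemma}

\begin{proof}
For the last inequality, append the step $z$. Stopping a path at its first visit to its endpoint removes at most a loop, so it cannot increase $V$. This gives the first two inequalities when $\beta=\infty$. When $\beta<\infty$, it gives
\[
E_x\bigl[e^{-\beta V(X_{0:\sigma})};\,\sigma<\infty,\ X_\sigma=v\bigr]\le Z_{x,v}
\]
for every random time $\sigma$ and site $v$. Take $(\sigma,v)=(n,y)$ and $(\sigma,v)=(\tau_y+1,y+z)$.
\end{proof}

\subsection{Limiting free energies}
For fixed $\cA$ and $\beta$, define
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda(\zeta)&=\varlimsup_{\Q^d\cap\,\ri\cA\,\ni\,\eta\to\zeta}\ \ \varlimsup_{n\to\infty}n^{-1}F_{0,n\eta},&&\zeta\in\cA,\\
\Lres(\zeta)&=\varlimsup_{\Q^d\cap\,\ri\UA\,\ni\,\eta\to\zeta}\ \ \varlimsup_{n\to\infty}n^{-1}F_{0,n\eta,n},&&\zeta\in\UA,
\end{aligned}
\end{equation}
where $\eta=\zeta$ is allowed in the outer limits.

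In the setting of \cite{GJR}, the inner limits are the usual limiting free energies. These are concave on the relative interiors and extend continuously to the boundaries; see \cite{RS,GRS,JNR}. Thus $\Lambda$ and $\Lres$ are those extensions, which are the upper semicontinuous regularizations appearing in the main theorem of \cite{GJR}. This identification only serves to match notation, since our proofs use nothing but \eqref{eq:Lambda}.

Lemma \ref{lem:super} and $\ri\UA\subset\ri\cA$ give
\begin{equation}\label{eq:resle}
\Lres\le\Lambda\quad\text{on }\UA .
\end{equation}
The next result passes from rays to arbitrary sequences. It is proved in Appendix \ref{app:shape}.

\begin{theorem}\label{thm:shape}
Under Condition \ref{cond}, the following holds for almost every $\w$. Let $t_j\to\infty$ be integers, and let $x_j\in\GP$ satisfy $x_j/t_j\to\zeta$.
\begin{enumerate}
\item\label{shape.unr} $\varlimsup_j t_j^{-1}F_{0,x_j}\le\Lambda(\zeta)$.
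\item\label{shape.res} If $x_j\in D_{t_j}$ for all $j$, then $\varlimsup_j t_j^{-1}F_{0,x_j,t_j}\le\Lres(\zeta)$.
\item\label{shape.coc} Suppose $b:\GP\to\R$ and $m\in\R^d$ satisfy $b(y+z)-b(y)\ge-w(y,z)$ and $\lim_k b(ky)/k=m\cdot y$ for all $y\in\GP$ and $z\in\RA$. Then $\varliminf_j t_j^{-1}b(x_j)\ge m\cdot\zeta$.
\end{enumerate}
\end{theorem}

\section{The main result}\label{sec:main}

For $\xi\in\cA$, let
\[
\partial\Lambda(\xi)=\bigl\{m\in\WA:\ \Lambda(\xi)=m\cdot\xi\ \text{ and }\ \Lambda(\zeta)\le m\cdot\zeta\ \text{ for all }\zeta\in\cA\bigr\}.
\]
This closed convex set is the superdifferential within $\WA$, written in the form it takes for a positively homogeneous function.

\begin{definition}
A triple $(\cA,\beta,m)$ is \emph{admissible} if Condition \ref{cond} holds on $\cA$, the function $\Lambda$ is almost surely equal to a finite deterministic function, and $m\in\partial\Lambda(\xi)$ for some $\xi\in\ri\cA$. It is \emph{extremal} if, in addition, $\xi$ can be chosen so that $m$ is an extreme point of $\partial\Lambda(\xi)$.
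\end{definition}

The directions and the velocities dual to $m$ are
\[
\cF_m=\{\zeta\in\cA:|\zeta|=1,\ \Lambda(\zeta)=m\cdot\zeta\}
\quad\text{and}\quad
\cF^{\mathrm{res}}_m(\w)=\{\zeta\in\UA:\Lres(\zeta)=m\cdot\zeta\}.
\]

\begin{condition}\label{cond:trans}
Either $\beta=\infty$, or the reference walk is transient, or almost surely $V(y,z)>0$ for some $y\in\GP$ and $z\in\RA$.
\end{condition}

\begin{theorem}\label{thm:main}
Let $\cD$ be a countable set of extremal triples. For each $(\cA,\beta,m)\in\cD$ and $x\in\Z^d$, there is a probability measure $Q^\w_x$ on the semi-infinite paths from $x$ with steps in $\RA$. It depends measurably on $\w$ and is the translate by $x$ of $Q_0^{T_x\w}$. The statements below hold on a single event of full probability, for all triples in $\cD$ and all sites.

In \eqref{main.a}--\eqref{main.c}, assume $\beta<\infty$ and $x-u,\,y-x\in\GP$. Let $\gamma'$ be a path from $u$ to $x$, and let $\gamma''$ be a path from $y$ with $\ell\ge0$ steps in $\RA$. The conditioning events are assumed non-empty; they then have positive probability.
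\begin{enumerate}
\item\label{main.a} For $\gamma\in\Pi_{x,y}$,
\begin{align*}
&Q_u^\w\bigl(X_{\tau_x:\tau_y}=\gamma\,\big|\,\tau_x\le\tau_y<\infty,\ X_{0:\tau_x}=\gamma',\ X_{\tau_y:\tau_y+\ell}=\gamma''\bigr)\\
&\qquad=Q_u^\w\bigl(X_{\tau_x:\tau_y}=\gamma\,\big|\,\tau_x\le\tau_y<\infty\bigr)=Q_{x,y}(\gamma).
\end{align*}
\item\label{main.b} $E^{Q_x^\w}\bigl[\sum_{n\ge0}\one\{X_n=y\}\,\big|\,\tau_y<\infty\bigr]=g(x,y)/Z_{x,y}$.
\item\label{main.c} For $0\le j\le k$ and $\gamma\in\Pi_{x,y,k-j}$,
\begin{align*}
&Q_u^\w\bigl(X_{j:k}=\gamma\,\big|\,X_{0:j}=\gamma',\ X_{k:k+\ell}=\gamma''\bigr)\\
&\qquad=Q_u^\w\bigl(X_{j:k}=\gamma\,\big|\,X_j=x,\ X_k=y\bigr)=Q_{x,y,k-j}(\gamma).
\end{align*}
\item\label{main.d} If $\beta=\infty$, then $Q_x^\w$ is supported on semi-infinite geodesics.
\item\label{main.e} If Condition \ref{cond:trans} holds, then $Q^\w_x$-almost surely $|X_n|\to\infty$ and every limit point of $X_n/|X_n|$ lies in $\cF_m$.
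\item\label{main.f} $Q^\w_x$-almost surely, every limit point of $X_n/n$ lies in $\cF^{\mathrm{res}}_m(T_x\w)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Previous work]
Theorem \ref{thm:main} contains the main theorem of \cite[Section 3]{GJR}, with the parts in the same order. Indeed, that theorem assumes Condition \ref{cond}\eqref{cond.int} and \eqref{cond.L}, that $\Lambda$ is finite and deterministic, and that $m$ is extreme. It also assumes $V\ge0$ on $\RA$ whenever $0\in\UA$. This implies Condition \ref{cond}\eqref{cond.loop}, because a loop forces $0\in\UA$. Finally, a recurrent walk generates a cone that is a linear space and hence has no other face. So the hypothesis of part (e) in \cite{GJR} implies Condition \ref{cond:trans}.

We do not need the assumption of \cite{GJR} that $\Lambda(\xi)\ne0$ when $0\in\UA$, nor any class $\mathcal L$ assumption on steps whose shift is the identity. The lower bounds and dependence assumptions made there in the directed case matter here only as a way of ensuring that $\Lambda$ is finite.
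\end{remark}

\begin{remark}[The environment in part \eqref{main.f}]
The function $\Lres$ can be random even when $\Lambda$ is not, so we have specified that it is evaluated at $T_x\w$. This is left implicit in \cite{GJR}. It makes no difference if $\Lres$ is deterministic. Nor does it if $x\in\GA$: for $z\in\RA$, the bound $F_{z,z+y,n}\le F_{0,z+y,n+1}+w(0,z)$ and Theorem \ref{thm:shape}\eqref{shape.res} give $\Lres\circ T_z\le\Lres$, and stationarity forces equality.

In general, the evaluation at the root is necessary. Take $\beta=\infty$, $\cR=\{e_1,2e_1\}\subset\Z^2$, and $V(x,z)=\one\{z\ne\w_xe_1\}$, where $\w_x\in\{1,2\}$ is constant along rows and i.i.d.\ across them. Then $\Lambda=0$, and every geodesic ray from $x$ has velocity $\w_xe_1$.
\end{remark}

\section{Recovering cocycles}\label{sec:coc}

An \emph{extension} is a Polish probability space $(\hO,\hP)$ with a measure-preserving action $\hT$ of $\Z^d$ and a measurable map $\hw\mapsto\w$ that carries $\hP$ to $\bP$ and $\hT$ to $T$.

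\begin{definition}
A \emph{generalized Busemann function} for $(\cA,\beta)$ is a family of integrable random variables $B(x,y)$ on an extension, indexed by $x,y\in\Z^d$ with $y-x\in\GA$, that almost surely satisfies
\begin{align}
&B(x,y)+B(y,v)=B(x,v)&&\text{(cocycle)},\notag\\
&B(x,y)\circ\hT_v=B(x+v,y+v)&&\text{(covariance)},\notag\\
&\bigoplus_{z\in\RA}\{-w(x,z)-B(x,x+z)\}=0&&\text{(recovery)}.\label{eq:rec}
\end{align}
\end{definition}

Recovery implies
\begin{equation}\label{eq:Blow}
B(x,x+z)\ge-w(x,z)\qquad\text{for }z\in\RA .
\end{equation}
If $\beta<\infty$, it says that the numbers $e^{-\beta w(x,z)-\beta B(x,x+z)}$ are the transition probabilities of a Markov chain. Let $\hQ_x$ be the law of this chain started at $x$. For $y-x\in\GP$, the cocycle property gives
\begin{equation}\label{eq:cyl}
\hQ_x(X_{0:n}=\gamma)=e^{-\beta w(\gamma)-\beta B(x,y)}\qquad\text{for }\gamma\in\Pi_{x,y,n}.
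\end{equation}
Summing over paths,
\begin{equation}\label{eq:hit}
\hQ_x(X_n=y)=e^{\beta(F_{x,y,n}-B(x,y))}\qquad\text{and}\qquad\hQ_x(\tau_y<\infty)=e^{\beta(F_{x,y}-B(x,y))}.
\end{equation}
In particular,
\begin{equation}\label{eq:FB}
F_{x,y}\le B(x,y)\qquad\text{for }y-x\in\GP .
\end{equation}
If $\beta=\infty$, we get \eqref{eq:FB} by summing \eqref{eq:Blow} along paths.

The next lemma shows that an upper bound on the mean determines it.

\begin{lemma}\label{lem:mean}
Let $(\cA,\beta,m)$ be admissible, and let $B$ be a generalized Busemann function with $\hE[B(0,z)]\le m\cdot z$ for all $z\in\RA$. Then $\hE[B(x,y)]=m\cdot(y-x)$. If the triple is extremal, then almost surely $B(0,ky)/k\to m\cdot y$ for all $y\in\GA$.
\end{lemma}

\begin{proof}
For $y\in\GA$, Birkhoff's theorem shows that $B(0,ky)/k$ converges almost surely and in $L^1$. For $x\in\GA$, the difference
\[
B(x,x+ky)-B(0,ky)=B(ky,ky+x)-B(0,x)
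\]
is bounded in $L^1$, so the limit is invariant under $\hT_x$. It therefore equals $\hE[B(0,y)\,|\,\cI]$, where $\cI$ is the $\sigma$-algebra of $\GA$-invariant events. This expression is additive in $y$, and $\GA$ is a lattice in $\WA$. So the limit is $\mm\cdot y$ for an integrable random vector $\mm\in\WA$. By \eqref{eq:FB} and \eqref{eq:Lambda}, almost surely $\Lambda(\zeta)\le\mm\cdot\zeta$ for all $\zeta\in\cA$.

Take any $\xi\in\ri\cA$ with $m\in\partial\Lambda(\xi)$, and write $\xi=\sum_{z\in\RA}c_zz$ with all $c_z>0$. Then
\[
m\cdot\xi=\Lambda(\xi)\le\hE[\mm\cdot\xi]=\sum_{z\in\RA}c_z\,\hE[B(0,z)]\le m\cdot\xi ,
\]
so both inequalities are equalities. The second gives $\hE[B(0,z)]=m\cdot z$ for every $z\in\RA$. This proves the first claim and shows that $\hE[\mm]=m$. The first gives $\mm\cdot\xi=\Lambda(\xi)$ almost surely, so $\mm\in\partial\Lambda(\xi)$. A random vector in a closed convex set whose mean is an extreme point is almost surely constant, which proves the second claim.
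\end{proof}

The following is the cocycle theorem of \cite[Section 4]{GJR}, with the addition of part \eqref{coc.arrows}.

\begin{theorem}\label{thm:coc}
Let $\cD$ be a countable set of admissible triples. There is a single extension that carries, for each $(\cA,\beta,m)\in\cD$, a generalized Busemann function $B=B^{\cA,\beta,m}$ with these properties.
\begin{enumerate}
\item\label{coc.mean} $\hE[B(x,y)]=m\cdot(y-x)$.
\item\label{coc.ind} Fix $\cA$ and $I\subset\Z^d$. If the vectors $(V(v,z))_{z\in\RA}$, $v\in\Z^d$, are independent, then
\[
\{B^{\cA,\beta,m}(x,y):x\in I,\ y-x\in\GP,\ (\cA,\beta,m)\in\cD\}
\]
is independent of $\{V(v,z):v\notin I+\GP,\ z\in\RA\}$.
\item\label{coc.arrows} If $\beta=\infty$, there are random steps $\zz(x)\in\RA$ such that, almost surely,
\begin{equation}\label{eq:arrow}
V(x,\zz(x))+B(x,x+\zz(x))=0\qquad\text{for all }x\in\Z^d,
\end{equation}
and the arrows $x\to x+\zz(x)$ form no loop.
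\end{enumerate}
\end{theorem}

For $\e\in(0,1)$, let $S_\e\subset\Z^d$ contain each site with probability $\e$, independently of the other sites and of $\w$. We keep the notation $\bE$ for the joint expectation. Given an admissible triple, define
\[
\Phi_\e(x)=\bigoplus_{x_{0:n}}\bigl\{-w(x_{0:n})-m\cdot(x_n-x)-\e n\bigr\},
\]
where $x_{0:n}$ runs over the paths of any length $n\ge0$ that have steps in $\RA$, start at $x$, and end in $S_\e$. Set
\[
B_\e(x,y)=\Phi_\e(x)-\Phi_\e(y)+m\cdot(y-x).
\]

\begin{lemma}\label{lem:approx}
Almost surely, for every $x\in\Z^d$, $\Phi_\e(x)$ is finite and
\begin{equation}\label{eq:approx}
\bigoplus_{z\in\RA}\{-w(x,z)-B_\e(x,x+z)\}\le\e,\qquad\text{with equality if }x\notin S_\e .
\end{equation}
Moreover, for $z\in\RA$ we have $\bE[B_\e(x,x+z)]=m\cdot z$ and $\sup_\e\bE|B_\e(x,x+z)|<\infty$.
\end{lemma}

\begin{proof}
The field $\Phi_\e$ is stationary, so it suffices to prove finiteness at $0$. Since $\GP$ is infinite, it meets $S_\e$ almost surely, and hence $\Phi_\e(0)>-\infty$. On the compact set $\UA$ we have $\Lres(\zeta)\le m\cdot\zeta$ by \eqref{eq:resle}. Theorem \ref{thm:shape}\eqref{shape.res} therefore gives
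\[
\max_{y\in D_n}\{F_{0,y,n}-m\cdot y\}\le\e n/2\qquad\text{for all large }n.
\]
Since $D_n$ grows polynomially,
\[
\Phi_\e(0)\le\bigoplus_{n\ge0}\ \bigoplus_{y\in D_n}\{F_{0,y,n}-m\cdot y-\e n\}<\infty .
\]

Next, sort the paths in $\Phi_\e(x)$ by their first step. Those with at least one step contribute
\[
\bigoplus_{z\in\RA}\{\Phi_\e(x+z)-w(x,z)-m\cdot z-\e\}.
\]
The path with no steps is present only if $x\in S_\e$. Subtracting $\Phi_\e(x)$ gives \eqref{eq:approx}. In particular,
\begin{equation}\label{eq:lower}
B_\e(x,x+z)\ge-w^+(x,z)-1,
\end{equation}
and the right side is integrable.

Finally, $Y=\Phi_\e(x)$ and $Y'=\Phi_\e(x+z)$ have the same law. Hence, for each real $s$, the events $\{Y'\le s<Y\}$ and $\{Y\le s<Y'\}$ have the same probability. Integrating over $s$ gives $\bE[(Y-Y')^+]=\bE[(Y-Y')^-]$. By \eqref{eq:lower}, the right side is bounded uniformly in $\e$. This proves the last two claims.
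\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coc}]
Use the same $S_\e$ for all triples. If $\beta=\infty$, let $\zz_\e(x)$ be the first maximizer in \eqref{eq:approx}, in a fixed ordering of $\cR$. Let $\hP_\e$ be the joint law of $\w$, the field $(V(x,z))_{x,z}$, and the fields $(B_\e(x,y))_{y-x\in\GA}$ and $(\zz_\e(x))_x$ of all the triples. It is a measure on the product $\hO$ of $\Omega$ with countably many lines and finite sets. It is invariant under the continuous maps $\hT_v$ that shift $\w$ and all the fields.

Each $B_\e(x,y)$ is a fixed signed sum of one-step increments, so it is bounded in $L^1$ by Lemma \ref{lem:approx}. Hence the measures $\hP_\e$ are tight. Let $\hP$ be a weak limit along a sequence $\e\to0$, and denote the coordinate fields by $B$ and $\zz$. The measure $\hP$ is $\hT$-invariant. The joint law of the first two components does not depend on $\e$. Thus, under $\hP$, $\w$ has law $\bP$ and the second component is still its potential. We may therefore treat $V(x,z)$ as a continuous function on $\hO$.

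Covariance holds by the definition of $\hT$, and the cocycle identity is a closed condition. The left sides of \eqref{eq:rec} and \eqref{eq:arrow} are continuous on $\hO$. By \eqref{eq:approx}, each has absolute value $\e$ with $\hP_\e$-probability at least $1-\e$. So both vanish $\hP$-almost surely.

By \eqref{eq:lower}, Fatou's lemma applies to $B(0,z)+w^+(0,z)+1$. It shows that $B(0,z)$ is integrable with $\hE[B(0,z)]\le m\cdot z$. Thus $B$ is a generalized Busemann function, and Lemma \ref{lem:mean} gives \eqref{coc.mean}.

The value $\Phi_\e(x)$ depends only on $S_\e$ and on the $V(v,z)$ with $v\in x+\GP$ and $z\in\RA$. So the independence in \eqref{coc.ind} holds under each $\hP_\e$, and it passes to the limit.

For \eqref{coc.arrows}, fix a loop $\gamma$ with $n$ steps. If $\gamma$ followed the arrows $\zz_\e$ and avoided $S_\e$, then summing \eqref{eq:approx} along it would give $V(\gamma)=-\e n<0$, contrary to Condition \ref{cond}\eqref{cond.loop}. So the event that $\gamma$ follows the arrows has $\hP_\e$-probability at most $n\e$. This event is open, so it has $\hP$-probability zero. There are only countably many loops.
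\end{proof}

\section{Semi-infinite path measures}\label{sec:paths}

Fix an extremal triple, and take $B$ and $\zz$ from Theorem \ref{thm:coc}. For $\beta<\infty$, the measure $\hQ_0$ was defined above \eqref{eq:cyl}. For $\beta=\infty$, let $\hQ_0$ be the point mass at the path that starts at $0$ and follows the arrows.

\begin{lemma}\label{lem:paths}
For $\hP$-almost every $\hw$, the measure $\hQ_0$ satisfies parts \eqref{main.d}, \eqref{main.e}, and \eqref{main.f} of Theorem \ref{thm:main} with $x=0$.
\end{lemma}

\begin{proof}
\emph{Geodesics.} Let $\beta=\infty$. By \eqref{eq:arrow}, a segment $\gamma$ of the arrow path from $x$ to $y$ has $-V(\gamma)=B(x,y)$. By \eqref{eq:Blow}, every path $\gamma'$ from $x$ to $y$ has $-V(\gamma')\le B(x,y)$. This proves \eqref{main.d}.

\smallskip
\emph{Transience.} Assume Condition \ref{cond:trans}. If $\beta=\infty$, the arrow path never revisits a site, so $|X_n|\to\infty$.

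Let $\beta<\infty$ and $y\in\GP$, and let $\sigma$ be the time of first return to $y$. By \eqref{eq:cyl} and $B(y,y)=0$,
\[
\hQ_y(\sigma<\infty)=E_y\bigl[e^{-\beta V(X_{0:\sigma})};\,\sigma<\infty\bigr]\le P_y(\sigma<\infty).
\]
If the reference walk is transient, this is less than one. If it is recurrent, then every step occurs in a loop, so $V\ge0$ and $\GP=\GA$. Choose $v\in\GA$ and $z\in\RA$ with $V(v,z)>0$. Follow a shortest path from $y$ to $v$, then the step $z$, then a shortest path from $v+z$ to $y$. This is a first-return loop at $y$ with positive potential, so the inequality above is strict. In both cases every site is transient for the chain, and $|X_n|\to\infty$ almost surely.

\smallskip
\emph{Directions and velocities.} We claim that, $\hQ_0$-almost surely,
\begin{align}
B(0,y)&\le F_{0,y}+\sqrt{|y|}&&\text{for all but finitely many visited sites }y,\label{eq:BC1}\\
B(0,X_n)&\le F_{0,X_n,n}+\sqrt n&&\text{for all but finitely many }n.\label{eq:BC2}
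\end{align}
If $\beta=\infty$, this follows from $B(0,X_n)=-V(X_{0:n})\le F_{0,X_n,n}\le F_{0,X_n}$. If $\beta<\infty$, then by \eqref{eq:hit} a site $y$ that violates \eqref{eq:BC1} is visited with probability at most $e^{-\beta\sqrt{|y|}}$. Likewise, \eqref{eq:BC2} fails at time $n$ with probability at most $(\#D_n)\,e^{-\beta\sqrt n}$. Both bounds are summable, so the Borel--Cantelli lemma proves the claim.

By \eqref{eq:Blow} and Lemma \ref{lem:mean}, Theorem \ref{thm:shape}\eqref{shape.coc} applies to $b=B(0,\cdot)$. Suppose that $|X_n|\to\infty$ and that $X_n/|X_n|\to\zeta$ along a subsequence. Along that subsequence, \eqref{eq:BC1} and Theorem \ref{thm:shape}\eqref{shape.unr} give
\[
m\cdot\zeta\le\varliminf\frac{B(0,X_n)}{|X_n|}\le\varlimsup\frac{F_{0,X_n}}{|X_n|}\le\Lambda(\zeta)\le m\cdot\zeta .
\]
Hence $\zeta\in\cF_m$, which proves \eqref{main.e}. If instead $X_n/n\to\zeta$ along a subsequence, then \eqref{eq:BC2}, Theorem \ref{thm:shape}\eqref{shape.res}, and \eqref{eq:resle} give
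\[
m\cdot\zeta\le\varliminf\frac{B(0,X_n)}{n}\le\varlimsup\frac{F_{0,X_n,n}}{n}\le\Lres(\zeta)\le m\cdot\zeta .
\]
This proves \eqref{main.f}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\mu_\w$ be a regular conditional distribution of $\hP$ given $\w$. Define
\[
Q_0^\w=\int\hQ_0\,\mu_\w(d\hw),
\]
and let $Q_x^\w$ be the translate by $x$ of $Q_0^{T_x\w}$. By stationarity and countability, it suffices to prove the theorem for one triple and for the measure rooted at $0$.

Given $\w$, each of \eqref{main.d}, \eqref{main.e}, and \eqref{main.f} asserts that a fixed set of paths has probability one. So these parts follow from Lemma \ref{lem:paths}.

Now let $\beta<\infty$, and put $h(y)=\int e^{-\beta B(0,y)}\,d\mu_\w$ for $y\in\GP$. By \eqref{eq:cyl},
\begin{equation}\label{eq:h}
Q_0^\w(X_{0:n}=\gamma)=e^{-\beta w(\gamma)}\,h(y)\qquad\text{for }\gamma\in\Pi_{0,y,n}.
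\end{equation}
In particular, $0<h<\infty$. The partition functions $Z_{x,y}$ with $y-x\in\GP$ are finite by \eqref{eq:FB}.

The first conditioning event in \eqref{main.a} is the disjoint union, over $\gamma\in\Pi_{x,y}$, of the events that $X$ begins with the concatenation $\gamma'\gamma\gamma''$. By \eqref{eq:h}, the probability of such an event is $e^{-\beta w(\gamma)}$ times a positive factor that does not depend on $\gamma$. The conditional law of the middle segment is therefore $Q_{x,y}$. Taking $\ell=0$ and averaging over $\gamma'$ gives the other equality in \eqref{main.a}. The same argument with $\Pi_{x,y,k-j}$ in place of $\Pi_{x,y}$ proves \eqref{main.c}.

Finally, \eqref{eq:h} gives
\[
\sum_{n\ge0}Q_0^\w(X_n=y)=g(0,y)\,h(y)\qquad\text{and}\qquad Q_0^\w(\tau_y<\infty)=Z_{0,y}\,h(y).
\]
Dividing one by the other proves \eqref{main.b}.\qed

\appendix

\section{Shape theorems}\label{app:shape}

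We prove Theorem \ref{thm:shape} by joining each $x_j$ to a nearby rational ray with a path of small cost. For $a\in\R^{\RA}$, write $\ang a=\sum_{z\in\RA}a_zz$. A vector $a\in\Z_{\ge0}^{\RA}$ records how many times a path uses each step.

\begin{lemma}\label{lem:rep}
If $x_j\in\GP$, $t_j\to\infty$, and $x_j/t_j$ is bounded, then $x_j=\ang{a_j}$ for some $a_j\in\Z_{\ge0}^{\RA}$ with $a_j/t_j$ bounded.
\end{lemma}

\begin{proof}
Choose $a_j$ with $\ang{a_j}=x_j$ and $|a_j|$ minimal. Suppose $|a_j|/t_j\to\infty$ along a subsequence. Along a further subsequence, $a_j/|a_j|$ converges to a probability vector $\alpha$ with $\ang\alpha=0$. This linear system has integer coefficients, so it has a solution $c\in\Z_{\ge0}^{\RA}$ with the same support as $\alpha$. For large $j$ in the subsequence, $a_j-c$ is non-negative and is a shorter representation of $x_j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:join}
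Under Condition \ref{cond}, the following holds for almost every $\w$. Let $t_j\to\infty$ and $a_j\in\Z_{\ge0}^{\RA}$ satisfy $a_j/t_j\to\alpha$. Then there are numbers $\delta_M\to0$ with the following property. For an integer $M\ge1$, define $q\in\Z_{\ge0}^{\RA}$ by one of the rules
\[
{\rm(i)}\ \ q_z=\lfloor M\alpha_z\rfloor+1,\qquad\qquad{\rm(ii)}\ \ q_z=(\lceil M\alpha_z\rceil-1)^+ .
\]
There are integers $k_j\sim t_j/M$ and, for large $j$, paths $\gamma_j$ with $\varlimsup_j w(\gamma_j)/t_j\le\delta_M$. In case {\rm(i)}, $\gamma_j$ runs from $\ang{a_j}$ to $k_j\ang q$ with step counts $k_jq-a_j$. In case {\rm(ii)}, it runs from $k_j\ang q$ to $\ang{a_j}$ with step counts $a_j-k_jq$.
\end{lemma}

\begin{proof}
Let $\bar w(x)=\sum_{z\in\RA}w^+(x,z)$ and $K=\lceil\bar w(0)\rceil$. By Birkhoff's theorem, almost every point of a given event returns to it under $T_y$ with a positive asymptotic frequency. Apply this to the events $\{\bar w(0)\le i\}$, $i\in\Z_{\ge0}$. We find that, almost surely, for every $y\in\GP$ the set $\{k\ge1:\bar w(ky)\le K\}$ has a positive asymptotic density.

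Fix such an $\w$ for which Condition \ref{cond}\eqref{cond.L} also holds. The ratio of consecutive elements of a set with positive asymptotic density tends to one. So we can choose $k_j\sim t_j/M$ with $\bar w(k_j\ang q)\le K$.

In case (i), $0<q_z/M-\alpha_z\le1/M$. In case (ii), either $0<\alpha_z-q_z/M\le1/M$ or $\alpha_z=q_z=0$. In both cases, the required step counts lie in $[0,2t_j/M]$ for large $j$. Let $\gamma_j$ take all steps of the same type in one consecutive run. Place the runs for which $T_z$ is the identity next to the endpoint $k_j\ang q$, that is, last in case (i) and first in case (ii).

Every step in those runs sees the environment at $k_j\ang q$, so it costs at most $K$. Together they cost at most $2K(\#\RA)\,t_j/M$.

Each remaining run has at most $2t_j/M$ steps. It starts at a point of $\GP$ of norm at most $Ct_j$, where the integer $C\ge1$ depends only on $\alpha$ and $\cR$. Apply Condition \ref{cond}\eqref{cond.L} with $n=\lceil Ct_j\rceil$ and $\delta=2/M$, and recall that $w-V$ is bounded. The upper limit in $j$ of the cost of the run divided by $t_j$ is then at most a quantity that tends to $0$ as $M\to\infty$. Summing over the runs gives $\delta_M$.
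\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Write $x_j=\ang{a_j}$ with $a_j\in\Z_{\ge0}^{\RA}$ and $a_j/t_j$ bounded. In \eqref{shape.unr} and \eqref{shape.coc} use Lemma \ref{lem:rep}, and in \eqref{shape.res} choose $a_j$ with $|a_j|=t_j$. Pass to a subsequence that realizes the upper or lower limit in question and along which $a_j/t_j$ converges to some $\alpha$. Then $\ang\alpha=\zeta$. In Lemma \ref{lem:join}, $q/M\to\alpha$ as $M\to\infty$ under either rule.

\eqref{shape.unr} Use rule (i). All $q_z$ are positive, so $\eta=\ang q/M$ lies in $\Q^d\cap\ri\cA$. By Lemma \ref{lem:super},
\[
F_{0,x_j}\le F_{0,k_j\ang q}+w(\gamma_j).
\]
Since $k_j\ang q=k_jM\eta$ and $k_jM\sim t_j$,
\[
\varlimsup_j t_j^{-1}F_{0,x_j}\le\varlimsup_n n^{-1}F_{0,n\eta}+\delta_M .
\]
Let $M\to\infty$. Then $\eta\to\zeta$, and \eqref{eq:Lambda} gives the claim.

\eqref{shape.res} Use rule (i) again, now with $\eta=\ang q/|q|\in\Q^d\cap\ri\UA$. The path $\gamma_j$ has $k_j|q|-t_j$ steps, so Lemma \ref{lem:super} gives
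\[
F_{0,x_j,t_j}\le F_{0,k_j\ang q,k_j|q|}+w(\gamma_j).
\]
Hence
\[
\varlimsup_j t_j^{-1}F_{0,x_j,t_j}\le\frac{|q|}M\,\varlimsup_n n^{-1}F_{0,n\eta,n}+\delta_M .
\]
As $M\to\infty$, we have $|q|/M\to|\alpha|=1$ and $\eta\to\zeta$, and \eqref{eq:Lambda} applies again.

\eqref{shape.coc} Use rule (ii). Summing the one-step bound on $b$ along $\gamma_j$ gives $b(x_j)\ge b(k_j\ang q)-w(\gamma_j)$. Therefore
\[
\varliminf_j t_j^{-1}b(x_j)\ge m\cdot\ang q/M-\delta_M ,
\]
and the right side tends to $m\cdot\zeta$ as $M\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} P.~Cardaliaguet and P.~E. Souganidis. On the existence of correctors for the stochastic homogenization of viscous Hamilton--Jacobi equations. \emph{C. R. Math. Acad. Sci. Paris}, 355:786--794, 2017.

\bibitem{DCELU} M.~D'Achille, N.~Curien, N.~Enriquez, R.~Lyons, and M.~\"Unel. Ideal Poisson--Voronoi tessellations on hyperbolic spaces. arXiv:2303.16831, 2023.

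\bibitem{DH} M.~Damron and J.~Hanson. Busemann functions and infinite geodesics in two-dimensional first-passage percolation. \emph{Comm. Math. Phys.}, 325:917--963, 2014.

\bibitem{GRS} N.~Georgiou, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Variational formulas and cocycle solutions for directed polymer and percolation models. \emph{Comm. Math. Phys.}, 346:741--779, 2016.

\bibitem{GJR} S.~Groathouse, C.~Janjigian, and F.~Rassoul-Agha. Existence of generalized Busemann functions and Gibbs measures for random walks in random potentials. \emph{Trans. Amer. Math. Soc.}, 378(12):8487--8563, 2025. arXiv:2306.17714.

\bibitem{Hof} C.~Hoffman. Geodesics in first passage percolation. \emph{Ann. Appl. Probab.}, 18:1944--1969, 2008.

\bibitem{JNR} C.~Janjigian, S.~Nurbavliyev, and F.~Rassoul-Agha. A shape theorem and a variational formula for the quenched Lyapunov exponent of random walk in a random potential. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58:1010--1040, 2022.

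\bibitem{JR} C.~Janjigian and F.~Rassoul-Agha. Busemann functions and Gibbs measures in directed polymer models on $\Z^2$. \emph{Ann. Probab.}, 48:778--816, 2020.

\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Rooted Gibbs-DLR measures in planar directed polymers. arXiv:2608.09881, 2026.

\bibitem{New} C.~M. Newman. A surface view of first-passage percolation. In \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, pages 1017--1023. Birkh\"auser, 1995.

\bibitem{RS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Quenched point-to-point free energy for random walks in random potentials. \emph{Probab. Theory Related Fields}, 158:711--750, 2014.

\bibitem{RSY13} F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and A.~Yilmaz. Quenched free energy and large deviations for random walks in random potentials. \emph{Comm. Pure Appl. Math.}, 66:202--244, 2013.

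\bibitem{RSY17} F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and A.~Yilmaz. Variational formulas and disorder regimes of random walks in random potentials. \emph{Bernoulli}, 23:405--431, 2017.

\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
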